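# Exchangeable arrays with latent classes: An instrumental variable proof of the Lovász–Sós theorem for hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves that an exchangeable array of any order whose latent variables take finitely many values is determined, among all exchangeable arrays, by the distribution of one finite subarray. The latent classes may be attached to units, to pairs of units or to larger sets, and no rank or genericity condition is imposed. In particular, every step hypergraphon is finitely forcible, which extends a theorem of Lovász and Sós from graphs to all uniform hypergraphs. The proof shows that a bounded number of slices of the array form a complete instrument, and then diagonalizes the associated operators. A consistent specification test follows.

## 1. Introduction

Networks, hypergraphs and multiway tables record an outcome for every $k$-tuple of units. When the units are exchangeable, each outcome can be written as a function of independent latent variables, one for each subset of the tuple [Aldous (1981), Kallenberg (2005)]. The simplest models let these variables take finitely many values. For $k=2$ this gives the stochastic block model. For $k\ge3$ it gives the structures produced by the hypergraph regularity lemma, in which pairs and larger sets carry classes of their own [Rödl and Skokan (2004), Gowers (2007), Elek and Szegedy (2012)]. A basic question is whether such a model can be recognized from the frequencies of finitely many patterns, when the competing models are unrestricted.

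For graphs the answer is known. Chung, Graham and Wilson (1989) showed that four vertices suffice for one block. Lovász and Sós (2008) proved that finitely many suffice for $q$ blocks. The bound was reduced by Lovász (2012) and then, to $4q^2-q$, by Grzesik, Král' and Pikhurko (2023). Identification within the class of block models is treated by Allman, Matias and Rhodes (2009), Celisse, Daudin and Pierre (2012) and Gunderson, Bravo-Hermsdorff and Orbanz (2024).

For hypergraphs, the available results concern a single class [Chung and Graham (1990), Kohayakawa, Rödl and Skokan (2002)], classes that are observed [the counting lemmas of Nagle, Rödl and Schacht (2006) and Gowers (2007)], or generic identification within models whose classes are attached only to vertices [Brusa and Matias (2024)]. To our knowledge, the question has remained open for unobserved classes on pairs, even when $k=3$.

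We answer it affirmatively for every $k$ and every parameter value. Two obstacles are absent from the graph case. The class of a pair may be impossible to recover even from the infinite array, because the classes can be relabeled differently at every pair. Moreover, any fixed set of reference vertices may be uninformative about a positive fraction of the pairs.

Our starting point is the method that Schennach (2013), building on Hu and Schennach (2008), used for regressions with Berkson errors. A further effect of the latent variable serves as an instrument. If the operator linking the two is injective, the response to the latent variable appears as the spectrum of an observable operator. We apply this idea at two scales. At the large scale, the instruments are entire slices of the array. At the small scale, a matrix diagonalization removes one layer of latent variables at a time, and this proves that the large operator is injective.

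## 2. Model and framework

Let $[k]=\{1,\dots,k\}$. We consider arrays with values in a finite set, indexed by tuples of distinct positive integers, of the form

$$Y(i_1,\dots,i_k)=f\big((\xi_{i_S})_{S\subseteq[k]}\big),\qquad i_S=\{i_j:j\in S\}.\tag{2.1}$$

**Assumption 2.1.** The variables $\xi_T$ are independent, and the law of $\xi_T$ depends only on $|T|$.

Such an array is *jointly exchangeable*: its law is unchanged by permuting the integers. Conversely, the Aldous–Hoover theorem states that every jointly exchangeable array has the law of an array (2.1) with independent uniform $\xi_T$ and measurable $f$ [Kallenberg (2005), Chapter 7]. The substantive restriction is therefore the following one.

**Assumption 2.2.** Each latent variable takes at most $\ell$ values.

We also treat *separately exchangeable* arrays, whose $k$ indices, or *directions*, can be permuted independently. Call a set $S$ of directions a *shape*, and a choice of one index in each direction of $S$ a *site* of that shape. Writing $i|S$ for the restriction of $i$ to $S$, the model is

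$$Y(i)=f\big((\xi_{i|S})_{S\subseteq[k]}\big),\qquad i\in\mathbb N^k.\tag{2.2}$$

Assumption 2.1 then means that the variables at different sites are independent, with laws depending only on the shape. In both settings, the *window of size $N$* is the subarray whose indices are all at most $N$.

**Example 2.1.** Step hypergraphons.

A $k$-uniform hypergraphon is a measurable $[0,1]$-valued function $W$ of coordinates $x_S\in[0,1]$, $\emptyset\ne S\subsetneq[k]$, that is invariant under permutations of $[k]$. Given independent uniform $x_T$, declare a $k$-set $e$ to be an edge if $x_e\le W((x_T)_{\emptyset\neq T\subsetneq e})$. The density $t(H,W)$ is the probability that all edges of a finite hypergraph $H$ are present.

We say that $W$ has $q$ steps if it depends on each $x_S$ only through a partition of $[0,1]$ into at most $q$ sets, with one partition for each value of $|S|$. Then $x_e$ matters only through its position among the values of $W$, so Assumption 2.2 holds with $\ell=q^{2^k}+1$.

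**Example 2.2.** Parities and triangles.

Let the $\xi_{ij}$ be fair bits. If $Y(i,j,l)=\xi_{ij}+\xi_{il}+\xi_{jl}$ modulo 2, then replacing $\xi_{ij}$ by $\xi_{ij}+v_i+v_j$ leaves $Y$ unchanged for any bits $v_i$. If instead $Y(i,j,l)=\xi_{ij}\xi_{il}\xi_{jl}$, then a reference vertex $l$ with $\xi_{il}=0$ gives no reading of $\xi_{ij}$. These are the two obstacles mentioned above, and a general $f$ can combine them.

**Example 2.3.** Three-way panels.

In data indexed by exporter, importer and year, model (2.2) allows an unobserved class for each exporter–importer pair, each exporter–year pair and each importer–year pair, in addition to classes for the units themselves. The classes may interact arbitrarily.

## 3. Identification

**Theorem 3.1.** *There is a computable function $N(k,\ell)$ with the following property. Let $Y$ satisfy (2.1) and Assumptions 2.1 and 2.2. Let $Y'$ be any jointly exchangeable array whose window of size $N(k,\ell)$ has the same law as that of $Y$. Then $Y'$ has the same law as $Y$. The same holds for (2.2) and separately exchangeable $Y'$.*

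No finiteness condition is placed on the latent variables of $Y'$.

**Corollary 3.1.** *Let $W$ be a $k$-uniform hypergraphon with $q$ steps, and let $N=N(k,q^{2^k}+1)$. If a hypergraphon $U$ satisfies $t(H,U)=t(H,W)$ for all $H$ with at most $N$ vertices, then it does so for all $H$.*

The corollary follows from Example 2.1, because these densities determine the law of the window by inclusion–exclusion.

The main step concerns model (2.2). Let $X_a=Y(a,\cdot,\dots,\cdot)$ be the $a$th slice. Given the latent variables that do not involve the first direction, the slices are independent with a common random law $P$. For $k\ge2$, $P$ typically takes a continuum of values.

**Theorem 3.2.** *Under (2.2) and Assumptions 2.1 and 2.2, there is a computable $m=m(k,\ell)$ such that $(X_1,\dots,X_m)$ is complete for $P$. That is, if $g(P)$ is square integrable and $E[g(P)\mid X_1,\dots,X_m]=0$, then $g(P)=0$.*

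The proofs are in the Appendix. To see how the two theorems are related, define

$$F\psi=\int\psi\,dP^{\otimes m},\qquad D_Ag=P(A)\,g,\tag{3.1}$$

where $\psi$ is a function of $m$ slices, $g$ is a function of $P$, and $A$ is a measurable set of slices. The operators $F^*F$ and $F^*D_AF$ are determined by the law of $2m+1$ slices, and Theorem 3.2 says that $F^*$ is injective. Formally,

$$(F^*D_AF)(F^*F)^{-1}=F^*D_A(F^*)^{-1}.\tag{3.2}$$

This is the analogue of equation (3.7) in Schennach (2013). The joint spectral measure of the $D_A$ is the law of $P$, which determines the law of the array. Because our two instruments have the same conditional law, we can work with an isometry and avoid the unbounded inverses in (3.2). Finally, a bounded number of slices form an array with one direction fewer, so induction reduces every direction to a finite range.

The argument departs from the measurement error setting in two respects. First, injectivity must be proved. At a single site, the instrument we construct is injective only with positive probability. We show that the event of injectivity can be recognized, and that its probability can be divided out, using arrays with fewer latent variables. Second, no centering condition is available to label the eigenvectors, and Example 2.2 shows that the true labels cannot always be found. We order the eigenvectors by an arbitrary fixed rule. The resulting relabeling depends only on latent variables of lower order, so it is absorbed at the next stage of the induction.

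The theorem identifies the law of $Y$; it does not assert that $f$ is unique. Our bound on $N(k,\ell)$ is a tower of exponentials in $\ell$ whose height depends only on $k$. For graphs it is much weaker than the known bounds, and we do not know whether a polynomial bound holds when $k\ge3$.

## 4. Estimation

Suppose we observe a window of size $n$ from an array (2.1) that satisfies Assumption 2.1 and has constant $\xi_\emptyset$. We wish to fit a model with $\ell$ classes and to test its specification.

Let $\Theta$ be the compact set of all tables $f$ and class probabilities for such models, again with constant $\xi_\emptyset$. Write $\mu_r(\theta)$ for the law of the window of size $r$ under $\theta$, and $\mu_r$ for its true law. Put $N=N(k,\ell)$, and let $\hat\mu$ be the empirical law of the subarrays on ordered $N$-tuples of distinct observed units. Let $\hat\theta$ minimize $\|\hat\mu-\mu_N(\theta)\|$, and let $\Delta_n$ be the minimum.

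**Theorem 4.1.** *If the law of $Y$ belongs to the model, then $\Delta_n=O_p(n^{-1/2})$ and $\mu_r(\hat\theta)\to\mu_r$ in probability for every $r$. Otherwise $\Delta_n$ converges in probability to a positive constant.*

Rejecting when $\Delta_n>n^{-1/4}$ therefore gives a test that is consistent against every such alternative, although it uses only patterns of a fixed size. Given the size of $N$, this is a statement of principle, and we report no numerical work.

## Appendix: Proofs

Throughout, "is a function of" means "is almost surely equal to a measurable function of." Values of finite-valued latent variables that have probability zero are discarded. Three auxiliary lemmas are proved at the end.

### Proof of Theorem 3.1

*Separately exchangeable arrays.* We use induction on $k$, the case $k=0$ being trivial. Take $m$ from Theorem 3.2. The first $2m+2$ slices form a vector-valued array (2.2) with $k-1$ directions, whose latent variables take at most $\ell^{2m+3}$ values. Suppose that $Y'$ agrees with $Y$ in law on the window of size

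$$\max\{2m+2,\ N(k-1,\ell^{2m+3})\}.$$

By induction, the first $2m+2$ entire slices of $Y'$ and of $Y$ have the same law.

By de Finetti's theorem, the slices of $Y'$ are conditionally independent with a common random law $P'$. Define $F'$ and $D'_A$ as in (3.1). For bounded $\psi,\chi$, we have

$$\|F\psi\|_2=\|F'\psi\|_2,\qquad \|D_AF\psi-F\chi\|_2=\|D'_AF'\psi-F'\chi\|_2,\tag{A.1}$$

because each squared norm is the expectation of a function of at most $2m+2$ slices.

Theorem 3.2 says that the functions $F\psi$ are dense in $L^2(\sigma(P))$. Hence $F\psi\mapsto F'\psi$ extends to a linear isometry $J$ from $L^2(\sigma(P))$ into $L^2(\sigma(P'))$, with $J1=1$. Letting $F\chi$ converge to $D_AF\psi$ in (A.1) gives $JD_A=D'_AJ$. Consequently, for all $n$ and all $A_1,\dots,A_n$,

$$E\prod_{a=1}^nP(A_a)=\langle D_{A_1}\cdots D_{A_n}1,1\rangle=\langle D'_{A_1}\cdots D'_{A_n}1,1\rangle=E\prod_{a=1}^nP'(A_a).$$

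Thus $Y$ and $Y'$ have the same law. This way of justifying (3.2) is a form of the flat extension argument for moment problems [Curto and Fialkow (1996)].

*Jointly exchangeable arrays.* Let $d=k(k+1)/2+1$, and split the integers into $d$ infinite classes. For $i_j$ in the $j$th class, let $Y^{(d)}(i_1,\dots,i_d)$ be the subarray of $Y$ on these $d$ units. Then $Y^{(d)}$ satisfies (2.2) and both assumptions, and $Y'^{(d)}$ is separately exchangeable. A window of size $N$ of either array involves $dN$ units. By the first part, a finite window of computable size forces $Y^{(d)}$ and $Y'^{(d)}$ to have the same law. Lemma A.3 completes the proof. ∎

### Proof of Theorem 3.2

We prove the result for a larger class, suited to induction. A *system* has finitely many directions, each with a countably infinite index set. At each site $s$ there is a common variable $\xi_s$, and for each $a\ge1$ a private variable $\gamma^a_s$. All these variables are independent and finite-valued. The law of $\xi_s$, and that of $\gamma^a_s$, depends only on the shape of $s$.

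The slice $X_a$ consists of finitely many *components*. A component has a set $C$ of directions, a possibly empty family $\mathcal D$ of subsets of $C$ that is closed under taking subsets, and entries

$$f\big((\xi_{i|S},\gamma^a_{i|S})_{S\in\mathcal D}\big),\qquad i\text{ a site of shape }C.$$

We say that it *uses* the shapes in $\mathcal D$. The slices in Theorem 3.2 form a system with one component.

Let $P$ be the law of $X_1$ given $\xi$. Let $\mathcal H_m$ be the closure in $L^2$ of the variables $E[\psi(X_1,\dots,X_m)\mid\xi]$ with $\psi$ bounded. Call the system *$m$-complete* if $\mathcal H_m=L^2(\sigma(P))$. By taking orthogonal complements, this is the conclusion of the theorem. We use two observations.

(i) For a finite set $R$ of entries, let $X_a^R$ denote their values in slice $a$, and $P^R$ the corresponding marginal of $P$. Each $P^R$ takes finitely many values, and together they generate $\sigma(P)$. It therefore suffices to show that $g(P^R)\in\mathcal H_m$ for all $R$ and all bounded $g$.

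(ii) A bounded variable that is both a function of $\xi$ and a function of $(X_a)_{a\ge1}$ is a function of $P$. Indeed, it equals its conditional expectation given $\xi$, which is an integral against $P^{\otimes\infty}$.

Fix a shape $S$ that is maximal among the shapes used by the system. Let $\mathcal L$ be the σ-field generated by all latent variables whose shape is not $S$. We remove $S$ in two steps.

**Step 1: Constructing an instrument at each site.** Suppose a component uses $S$ and has $T=C\setminus S\ne\emptyset$. Write its entries as $X_a(s,t)$, where $s$ and $t$ have shapes $S$ and $T$. Call the list of those arguments of $f$ whose shape meets $T$ the *context* of the entry. Number the possible contexts $1,\dots,p$.

Fix $R$. In each direction of $T$, divide the indices into an infinite *main* part, containing all indices that occur in $R$, and further indices labeled $(u,n)$, with $u\ge0$ and $1\le n\le p$. We call $u$ a *panel*. Let $t_{u,n}$ be the site having index $(u,n)$ in every direction of $T$. For main $t$, define

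$$Z^u_a(s)=\big(X_a(s,t_{u,n})\big)_{n\le p},\qquad \lambda_a(s,t)=\operatorname{Law}\big(Z^0_a(s),X_a(s,t)\mid\mathcal L\big).$$

Hold the variables in $\mathcal L$ fixed. Set $G_a(u,s)=1$ if any two values of $(\xi_s,\gamma^a_s)$ that give the same $Z^u_a(s)$ also give the same value of $f$ in every context. Otherwise set $G_a(u,s)=0$. Then:

- If $G_a(0,s)=1$, the entry $X_a(s,t)$ is determined by $Z^0_a(s)$ and $\lambda_a(s,t)$.
- If $X_a(s,t_{u,n})$ has context number $n$ for every $n$, then $G_a(u,s)=1$. This prescription gives each variable a value that depends only on $n$ and on its shape, so it can be met at all $s$ simultaneously.

Form $X'_a$ by restricting the other components to main indices and replacing the chosen component by the three arrays

$$Z^0_a(s),\qquad \big(\lambda_a(s,t),G_a(0,s)\big),\qquad \big(G_a(u,s)\big)_{u\ge1}.\tag{A.2}$$

These slices again form a system, with a new direction $*$ indexed by $u\ge1$. To check this, note that any $S'\in\mathcal D$ meeting $T$ has $S'\cap S\subsetneq S$, by maximality. Absorb the variables of shape $S'$ in panel $0$ into the variables of shape $S'\cap S$. Collect those in panel $u\ge1$ into variables of shape $(S'\cap S)\cup\{*\}$.

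The first array in (A.2) then has direction set exactly $S$. The second uses $\mathcal D\setminus\{S\}$. The third uses the image of $\mathcal D\setminus\{S\}$ under the map collapsing $T$ to $*$, which is again closed under subsets. Thus the last two use fewer than $|\mathcal D|$ shapes each, and neither uses $S$. The shape $S$ remains maximal.

*We claim that if $X'$ is $m$-complete, then so is $X$.*

Apply Lemma A.1 to the array $s\mapsto(X_a(s,t))_t$, grouping the latent variables according to the part of their site that lies in $S$. By maximality, the variable of top order is $(\xi_s,\gamma^a_s)$. Hence the law of $(X_a(s,t))_t$ given $\mathcal L$ is a function of $X_a$. This law determines $\lambda_a$. It also determines $G_a$: almost surely every context occurs at some $t$, so $G_a(u,s)=1$ exactly when $Z^u_a(s)$ determines $(X_a(s,t))_t$ under this law. Therefore $X'_a$ is a fixed function of $X_a$. Writing $P'$ for its conditional law given $\xi$, we obtain

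$$L^2(\sigma(P'))\subseteq\mathcal H_m.\tag{A.3}$$

Let $\varepsilon(a,u)$ be the product of $G_a(u,s)$ over the finitely many $s$ that occur in entries of the chosen component in $R$. It is a function of four independent groups of variables: the main variables $\xi^M$ and $\gamma^{a,M}$, and the variables $\xi^u$ and $\gamma^{a,u}$ of panel $u$. Define

$$\pi(a,u)=E[\varepsilon(a,u)\mid\xi^M,\gamma^{a,M},\xi^u],\qquad B_u=\{\pi(a,u)>0\text{ for all }a\}.$$

The variable $\pi(a,u)$ takes finitely many values. By Lemma A.1, applied in the two directions $a$ and $u$, it is a function of the array $\varepsilon$, and hence of $(X'_a)_{a\ge1}$.

The $\gamma^{a,M}$ are i.i.d., so $B_u$ is almost surely determined by $(\xi^M,\xi^u)$. Put $\beta=\Pr(B_0\mid\xi^M)$. If $\xi^u$ takes the prescribed values at the finitely many relevant sites, then $B_u$ holds, since $\gamma^{a,u}$ takes its prescribed values with positive probability. Thus $\beta$ is bounded below by a positive constant. It is also the limiting frequency of the events $B_u$, and so it is a function of $(X'_a)_{a\ge1}$.

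Since $X_a^R$ depends only on $(\xi^M,\gamma^{a,M})$, the law of large numbers gives, on $B_0$,

$$P^R(x)=\lim_{n\to\infty}\frac1n\sum_{a=1}^n\frac{\mathbf 1\{X_a^R=x\}\,\varepsilon(a,0)}{\pi(a,0)}.$$

Each numerator is a function of $X'_a$. By (ii), $g(P^R)\mathbf 1_{B_0}/\beta$ is a function of $P'$, and by (A.3) it lies in $\mathcal H_m$. Permuting the panels shows that $g(P^R)\mathbf 1_{B_u}/\beta\in\mathcal H_m$ for every $u$. The averages of these variables over $u$ converge to $g(P^R)$ in $L^2$. The description of the system $X'$ does not depend on $R$, so the claim follows from (i).

**Step 2: Diagonalizing at each site.** Apply Step 1 in turn to every component to which it applies, and again call the resulting system $X$. All components that use $S$ now have direction set exactly $S$. Merge them into one component $Z_a(s)$. Write $V_a$ for the remaining components, which are $\mathcal L$-measurable. Let $\ell$ now bound the number of values of each latent variable of this system.

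Given $\mathcal L$, different sites $s$ are independent. At one site, the $Z_a(s)$, $a\ge1$, are independent given $\xi_s$, with laws

$$\kappa(\xi_s,\xi_{<s},\gamma^a_{<s}),$$

where the subscript $<s$ collects the variables at proper restrictions of $s$. Identify two values of $\xi_s$ if they give the same $\kappa$ for all values of the last argument. This leaves $q(s)\le\ell$ classes, which depend on $\xi_{<s}$.

Let $L$ be $\ell$ times the number of values of $\gamma^a_{<s}$. Divide the slices into batches $I_0,I_1,\dots$, each consisting of three groups of $L$ slices. Regard the entries $Z_a(s)$ in a group as one measurement. Call a batch *good at $s$* if, for each of its three groups, the $q(s)$ class-conditional laws of this measurement are linearly independent.

Fix $R$, and let $A_b$ be the event that batch $b$ is good at every $s$ for which the entry $Z(s)$ lies in $R$. Prescribe the variables $\gamma^a_{<s}$, identically at all these $s$, so that each possible value occurs $\ell$ times in each group. By Lemma A.2(a), this makes the batch good, whatever $\xi$ is. Hence $\alpha=\Pr(A_0\mid\xi)$ is bounded below by a positive constant.

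For $b\ge1$ define

$$\Lambda_b(s)=\operatorname{Law}\big((Z_a(s))_{a\in I_0\cup I_b}\mid\mathcal L\big),\qquad X''_b=\big((V_a)_{a\in I_b},\Lambda_b\big).$$

Count the private variables of batch $0$ with shape other than $S$ as common variables. Then $X''$ is a system that does not use $S$, and $\Lambda_b$ uses only the proper subsets of $S$. By Lemma A.1, $X''_b$ is a function of $(X_a)_{a\in I_0\cup I_b}$.

Let $\mathcal K$ be generated by $\xi$ and these new common variables. Given $\mathcal K$, the $X''_b$ are i.i.d. with a law $P''$. Observation (ii) therefore applies to $X''$ with $\mathcal K$ in place of $\xi$.

*We claim that if $X''$ is $m$-complete, then $X$ is $3L(m+1)$-complete.*

Let $r_b(s)$ be the rank statistic of Lemma A.2(b) for batch $b$. Almost surely some batch $b\ge1$ is good at $s$, so $q(s)=\max_{b\ge1}r_b(s)$. A batch is good at $s$ exactly when its statistic equals this maximum. Therefore all the events $A_b$, $b\ge0$, and their limiting frequency $\alpha$ are functions of $(X''_b)_{b\ge1}$. By (ii), $q(s)$, $\mathbf 1_{A_0}$ and $\alpha$ are functions of $P''$.

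Apply Lemma A.2(b) to the law of $(Z_a(s))_{a\in I_0}$ given $\mathcal L$. For $j\le\ell$, let $h_{s,j}$ be the resulting function $h_j$, evaluated at the first group of batch $0$. Set $h_{s,j}=0$ when the construction does not apply or yields fewer than $j$ classes. Only finitely many laws can occur, so $h_{s,j}$ is bounded. By Lemma A.1 it is a function of $(X_a)_{a\in I_0}$.

On $A_0$, the construction numbers the classes at $s$ in a $\mathcal K$-measurable way, and

$$E[h_{s,j}\mid\mathcal K]=\mathbf 1\{\xi_s\text{ lies in class }j\}.\tag{A.4}$$

Fix $a\in I_1$. On $A_0$, the law of $Z_a(s)$ given $\mathcal L$ and class $j\le q(s)$ is

$$\kappa_{s,j}(z)=\frac{E[h_{s,j}\mathbf 1\{Z_a(s)=z\}\mid\mathcal L]}{E[h_{s,j}\mid\mathcal L]},$$

which is a function of $\Lambda_1(s)$. For a list $\mathbf j=(j_s)$ of labels at the relevant sites, put

$$P^R_{\mathbf j}=E\Big[\delta_{V_a^R}\otimes\bigotimes_s\kappa_{s,j_s}\,\Big|\,\mathcal K\Big],\qquad c_{\mathbf j}=\frac{g(P^R_{\mathbf j})}{\alpha},\qquad H_{\mathbf j}=\prod_sh_{s,j_s}.$$

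Here $c_{\mathbf j}$ is set to zero outside $A_0$, and also when some $j_s>q(s)$. Each $c_{\mathbf j}$ is a bounded function of $P''$.

On $A_0$, we have $P^R_{\mathbf j}=P^R$ when $\mathbf j$ lists the actual classes. Given $\mathcal K$, the factors of $H_{\mathbf j}$ are independent. Hence (A.4) yields

$$\sum_{\mathbf j}c_{\mathbf j}\,E[H_{\mathbf j}\mid\mathcal K]=\frac{\mathbf 1_{A_0}}{\alpha}\,g(P^R).\tag{A.5}$$

Since $X''$ is $m$-complete, each $c_{\mathbf j}$ is an $L^2$ limit of variables $E[\psi_{\mathbf j}\mid\mathcal K]$, where $\psi_{\mathbf j}$ is a bounded function of $X''_1,\dots,X''_m$. Given $\mathcal K$, the variable $H_{\mathbf j}$ depends only on private variables of batch $0$, whereas $\psi_{\mathbf j}$ depends only on those of other batches. They are therefore conditionally independent, and $E[\sum_{\mathbf j}H_{\mathbf j}\psi_{\mathbf j}\mid\mathcal K]$ converges to (A.5).

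The conditional expectation of (A.5) given $\xi$ is $g(P^R)$. The sum $\sum_{\mathbf j}H_{\mathbf j}\psi_{\mathbf j}$ is a bounded function of the $3L(m+1)$ slices in $I_0\cup\dots\cup I_m$. The claim follows from (i).

**Termination.** Give a system the weight $\sum4^{|\mathcal D|}$, summed over its components. One round of Steps 1 and 2 replaces each component that uses $S$ by at most two components using fewer shapes. It also adds the single component $\Lambda$, which uses fewer shapes than any component that used $S$. The other components keep their families $\mathcal D$. Hence the weight strictly decreases. When no shape is used, the slices are constant and the system is $0$-complete.

The number of steps is bounded in terms of $k$ alone, and $|\mathcal D|\le2^k$ throughout. In Step 1, $p\le\ell^{2|\mathcal D|}$ and the new variables take at most $\ell^{1+p|\mathcal D|}$ values. In Step 2, $L\le\ell^{2^{|S|}}$ and they take at most $\ell^{3L+1}$ values. This gives a computable $m$, bounded by a tower in $\ell$ whose height depends only on $k$. ∎

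### Proof of Theorem 4.1

Subarrays on disjoint sets of units are independent, so each coordinate of $\hat\mu$ is unbiased with variance $O(1/n)$. Thus $\Delta_n$ differs by $O_p(n^{-1/2})$ from $\min_\theta\|\mu_N-\mu_N(\theta)\|$. By Theorem 3.1, this minimum is zero exactly when the law of $Y$ belongs to the model.

In that case $\mu_N(\hat\theta)\to\mu_N$ in probability. For $\delta>0$, Theorem 3.1 shows that the continuous function $\|\mu_N(\theta)-\mu_N\|$ has no zero on the compact set $\{\theta:\|\mu_r(\theta)-\mu_r\|\ge\delta\}$. Hence $\hat\theta$ lies outside this set with probability tending to one. ∎

### Auxiliary lemmas

The first lemma is a version of the shell σ-field property of exchangeable arrays [Aldous (1981), Kallenberg (2005)]. We include a proof, using the iterated Cauchy–Schwarz inequality as in Gowers (2007).

**Lemma A.1.** *Let $V(s)=f((\eta_{s|S'})_{S'\subseteq S})$, where each direction of $S$ has a countably infinite index set. Suppose the $\eta$'s are independent, with laws depending only on the shape, and all variables take values in standard Borel spaces. Then*

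$$\operatorname{Law}\big(V(s)\mid\eta_{s|S'},\ S'\subsetneq S\big)=\operatorname{Law}\big(V(s)\mid V(s'),\ s'\ne s\big).$$

*Proof.* The case $S=\emptyset$ is trivial. Otherwise, take the index sets to be $\mathbb Z$, and fix a bounded function $\phi$. For $s$ with positive coordinates, let $h_s$ be the conditional expectation of $\phi(V(s))$ given those $V(s')$, $s'\ne s$, for which each $s'_j$ is either $s_j$ or negative.

Together with $V(s)$, these entries form a copy in law of the whole array. So $h_s$ has the same $L^2$ norm as the conditional expectation given all other entries. The σ-fields are nested, and the two conditional expectations therefore coincide.

Put $\rho_s=\phi(V(s))-h_s$. For positive $s'\ne s$, the variable $\rho_{s'}$ is a function of entries other than $V(s)$. Hence $E\prod_{s\in\{1,2\}^S}\rho_s=0$.

Group the latent variables according to the positive coordinates of their sites, and call the groups $\eta^*$. Then $\rho_s$ is a fixed function of $(\eta^*_{s|S'})_{S'\subseteq S}$. For $j\in S$, let $b_j$ be a function, bounded by one, of those groups for which $j\notin S'$. For each $j$ in turn, condition on the groups not involving direction $j$ and apply the Cauchy–Schwarz inequality. This removes $b_j$ and duplicates the $j$th index, giving

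$$\Big|E\Big[\rho_s\prod_{j\in S}b_j\Big]\Big|^{2^{|S|}}\le E\prod_{s'\in\{1,2\}^S}\rho_{s'}=0.$$

Such products span a dense subspace of the functions of $(\eta^*_{s|S'})_{S'\subsetneq S}$. Since $h_s$ is a function of these groups, it is the conditional expectation of $\phi(V(s))$ given them. By independence, only their members $\eta_{s|S'}$ affect that conditional expectation. ∎

The second lemma is the matrix form of (3.2), and goes back to Anderson (1954).

**Lemma A.2.** *(a) If $\nu_1,\dots,\nu_q$ are distinct laws on a finite set and $\ell\ge q$, then the $\nu_j^{\otimes\ell}$ are linearly independent.*

*(b) Let three finite-valued measurements be independent given a class $j\in[q]$, each class having positive probability. Let the columns of $M_1,M_2,M_3$ be their class-conditional laws. Let $r$ be the smaller of the ranks of the joint probability matrices of measurements $(1,2)$ and $(1,3)$. Then $r\le q$, with equality exactly when all three $M_i$ have rank $q$. In that case the joint law determines a numbering of the classes and functions $h_j$ of the first measurement with $E[h_j\mid\text{class }j']=\mathbf 1\{j=j'\}$.*

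*Proof.* (a) For $j'\ne j$, choose a function with mean one under $\nu_j$ and mean zero under $\nu_{j'}$. The tensor product of these $q-1$ functions, padded with ones, has mean one under $\nu_j^{\otimes\ell}$ and mean zero under the other product laws.

(b) Let $\Pi$ be the diagonal matrix of class probabilities. The two joint probability matrices are $K=M_1\Pi M_2^{\top}$ and $M_1\Pi M_3^{\top}$, which gives the assertion on ranks.

Suppose $r=q$. Fixing the value $z$ of the third measurement gives the known matrix $K_z=M_1D_z\Pi M_2^{\top}$, where $D_z$ is diagonal with entries $M_3(z,j)$. With $+$ denoting the pseudoinverse,

$$K_zK^+=M_1D_zM_1^+.$$

The columns of $M_3$ are distinct. The joint eigenspaces of these operators on the range of $K$ are therefore the lines spanned by the columns of $M_1$. Normalize each column to sum to one, order the columns lexicographically, and take $h_j$ to be the $j$th row of $M_1^+$. ∎

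The last lemma requires no finiteness of the latent variables. Its use of auxiliary units follows proofs of the Aldous–Hoover theorem [see Austin (2008)] and the sampling approach to regularity of Ishigami (2006).

**Lemma A.3.** *Let $d=k(k+1)/2+1$. The law of any jointly exchangeable array $Y$ of order $k$ is determined by the law of $Y^{(d)}$.*

*Proof.* Represent $Y$ as in (2.1). Put $c_k=0$ and $c_{j-1}=c_j+j$. Then $c_0=d-1$, and $c_{j-1}+j\le d$ for $1\le j\le k$. Split the integers into infinite sets $M,B_1,\dots,B_{c_0}$.

For a $j$-subset $s=\{s_1<\dots<s_j\}$ of $M$, let $V_j(s)$ collect the entries of $Y$ on tuples from $s\cup B_1\cup\dots\cup B_{c_j}$ that have at most one element in each $B_l$. We show by induction on $j$ that the law of $Y^{(d)}$ determines the joint law of $(V_j(s))_s$. The case $j=0$ is immediate, and the case $j=k$ is the lemma.

Let $\mathcal L_j$ be generated by the $\xi_T$ with $|T\cap M|<j$. Given $\mathcal L_j$, the $V_j(s)$ are independent. Let $\partial V(s)$ be the list of the $V_{j-1}(s')$ with $s'\subset s$ and $|s'|=j-1$. This list is $\mathcal L_j$-measurable.

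Form a $j$-dimensional array by letting the element $s_l$ in the definition of $V_j(s)$ range over $\{s_l\}\cup B_{c_j+l}$. Grouping the $\xi_T$ according to the part of $T$ outside $B_1\cup\dots\cup B_{c_j}$ puts this array in the form required by Lemma A.1. Every entry other than $V_j(s)$ omits an element of $s$, and is therefore a function of $\partial V(s)$. It follows that

$$\operatorname{Law}(V_j(s)\mid\mathcal L_j)=\operatorname{Law}(V_j(s)\mid\partial V(s)).$$

The kernel on the right is determined by the law of $Y^{(d)}$: place the elements of $s$ in $j$ separate classes, and use $B_1,\dots,B_{c_{j-1}}$ as further classes. The joint law of $(V_j(s))_s$ is obtained by integrating the product of these kernels against the joint law of $(V_{j-1}(s'))_{s'}$, which is determined by induction. ∎
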